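\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pr}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\hs}{{\mathrm{H}}}
\newcommand{\ks}{{\mathrm{K}}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rr}{\mathfrak{r}_\alpha}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[One amplitude equation for modified scattering]{One amplitude equation for modified scattering: a short proof for Hartree, Vlasov--Riesz, and their coupling}
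\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Huang and Xie on small-data global existence and modified scattering for the Hartree, Vlasov--Riesz, and Vlasov--Hartree equations in three dimensions, with potential $\lambda|x|^{-\alpha}$ and $0<\alpha\le 1/2$. We split the kinetic solution into single-velocity streams. Along free rays, the amplitude of each stream obeys the equation of the phase-corrected Hartree profile with the Laplacian deleted. One $H^N$ energy inequality then bounds the actions, densities, and currents of all three models. We recover the same asymptotic actions and convergence rates, under weaker assumptions on the kinetic data.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns waves and particles in $\R^3$ that interact through the potential
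\[
V(x)=\lambda|x|^{-\alpha},\qquad 0<\alpha\le\tfrac12,\qquad \lambda\in\R .
\]
A complex wave function $u(t,x)$ and a real kinetic amplitude $f(t,x,v)$, whose square is the phase-space density, evolve from data $u_0,f_0$ at $t=0$ according to
\begin{align}
i\pr_tu+\tfrac12\Delta u&=\Phi_\hs u, & \rho_\hs&:=|u|^2,\label{eq:H}\\
\pr_tf+v\cdot\nabla_xf-\nabla\Phi_\ks\cdot\nabla_vf&=0, & \rho_\ks&:=\int f^2\,dv.\label{eq:K}
\end{align}
The \emph{Hartree equation} is \eqref{eq:H} with $\Phi_\hs=V*\rho_\hs$. The \emph{Vlasov--Riesz equation} is \eqref{eq:K} with $\Phi_\ks=V*\rho_\ks$. The \emph{Vlasov--Hartree system}, a model for Bose--Fermi mixtures, consists of both equations with $\Phi_\hs=V*\rho_\ks$ and $\Phi_\ks=V*\rho_\hs$. In every case we can write
\[
\Phi_k=V*\rho_{k'},
\]
where $k\in\{\hs,\ks\}$ runs over the components present and $k'$ denotes the source of $k$.

A \emph{global solution} has $u\in C([0,\infty);H^1)$ and $f\in C^1([0,\infty)\times\R^6)$, with a force $-\nabla\Phi_\ks$ that is continuous and bounded on each strip $[0,T]\times\R^3$. In the coupled system the condition on the force follows from the condition on $u$.

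Huang and Xie \cite{HX} recently proved that small solutions of the three models are global and scatter after finitely many corrections. Our aim is a simpler, self-contained proof of their results.

\subsection{Long-range scattering and earlier work}
On a ray $x=ty$ the potential of a dispersing solution has size $t^{-\alpha}$. For $\alpha\le1$ this is not integrable in time, and the free asymptotics must be corrected. One correction is enough when $\alpha>1/2$. For the Coulomb case $\alpha=1$, see \cite{HN98} for Hartree and \cite{CK,IPWW} for Vlasov--Poisson.

For Hartree with $0<\alpha<1$, Hayashi and Naumkin \cite{HN98b,HN01} obtained sharp decay by separating amplitude and phase, and proved modified scattering when $\alpha>1/2$. Ginibre and Velo \cite{GV} constructed modified wave operators for all $0<\alpha\le1$. They fix the phase by a Hamilton--Jacobi equation, in the spirit of Grenier's form of the WKB method \cite{G98}, and expand amplitude and phase by successive integrations.

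For Vlasov--Riesz, Hong and Pankavich \cite{HP} followed the characteristic method of Bardos and Degond \cite{BD} to prove global existence for $0<\alpha<1$ and modified scattering for $1/2<\alpha<1$. They identified decay estimates for derivatives of the density as the missing ingredient for smaller $\alpha$. The coupled system with $\alpha>1/2$ was treated in \cite{HX0}.

The range $\alpha\le1/2$ was settled in \cite{HX}, where a system for an action and a density, common to the three models, is shown to generate all the corrections. The hardest step there is to bound high derivatives of the kinetic profile. It uses a time-dependent regularization of the potential, fractional commutator estimates, a dyadic decomposition in momentum, and weighted $L^2$ and $L^\infty$ estimates in two time regimes. The argument is then adjusted for the coupled system.

\subsection{Main results}
We keep the notation of \cite{HX}. Let $L=\lfloor1/\alpha\rfloor-1$, so that $(L+1)\alpha\le1<(L+2)\alpha$, and put
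\[
\Lambda_\beta(t)=\int_1^ts^{-\beta}\,ds,\qquad
\rr(t)=\begin{cases}t^{-\alpha}+t^{1-(L+2)\alpha},&(L+1)\alpha<1,\\ t^{-\alpha}(1+\log t),&(L+1)\alpha=1.\end{cases}
\]
Limiting densities $m_{k,0}$ generate coefficients through $\theta_{k,0}=V*m_{k',0}$ and, for $1\le n\le L$,
\begin{equation}\label{eq:rec}
m_{k,n}=-\frac1{n\alpha}\sum_{a+b=n-1}\nabla\cdot(m_{k,a}\nabla w_{k,b}),\qquad
\theta_{k,n}=V*m_{k',n}+\frac12\sum_{a+b=n-1}\nabla w_{k,a}\cdot\nabla w_{k,b},
\end{equation}
where $w_{k,b}=\theta_{k,b}/(1-(b+1)\alpha)$ for $0\le b<L$. The asymptotic actions are
\begin{equation}\label{eq:Theta}
\Theta_k(t,y)=\sum_{n=0}^L\Lambda_{(n+1)\alpha}(t)\,\theta_{k,n}(y).
\end{equation}

Fix an integer $N\ge L+3$; in particular $N\ge4$. In the following theorems $0<\eps\le\eps_0$, where $\eps_0>0$ depends only on $\alpha,\lambda,N$. We start with the wave equation.

\begin{theorem}\label{thm:H}
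Suppose that
\begin{equation}\label{eq:dataH}
\|u_0\|_{H^1}+\|\la x\ra^Nu_0\|_{L^2}\le\eps .
\end{equation}
Then the Hartree equation has a unique global solution. There is $h_\infty\in H^1\cap L^\infty$ such that the action generated by $m_{\hs,0}=|h_\infty|^2$ satisfies $\Theta_\hs(t)\in W^{2,\infty}$ and, for $t\ge1$,
\begin{equation}\label{eq:asH}
\Big\|u(t,x)-t^{-3/2}e^{i|x|^2/(2t)}e^{-i\Theta_\hs(t,x/t)}h_\infty(x/t)\Big\|_{L^\infty}\les\eps\,t^{-3/2}\rr(t).
\end{equation}
\end{theorem}

For particles, the correction is a shift by the gradient of the action.

\begin{theorem}\label{thm:K}
Suppose that $f_0\in C^1(\R^6)$ and
\begin{equation}\label{eq:dataK}
\|\la x\ra f_0\|_{H^N}+\|\la x\ra^2\nabla_{x,v}f_0\|_{L^2\cap L^\infty}\le\eps .
\end{equation}
Then the Vlasov--Riesz equation has a unique global solution. There is $f_\infty\in L^2\cap L^\infty$ such that the action generated by $m_{\ks,0}(y)=\int f_\infty(y,z)^2\,dz$ satisfies $\Theta_\ks(t)\in W^{2,\infty}$ and, for $t\ge1$,
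\begin{equation}\label{eq:asK}
\Big\|f(t,x,v)-f_\infty\Big(\frac xt,\,x-tv-\nabla\Theta_\ks\Big(t,\frac xt\Big)\Big)\Big\|_{L^2_{x,v}\cap L^\infty_{x,v}}\les\eps\,\rr(t).
\end{equation}
\end{theorem}

Both asymptotic formulas survive the coupling.

\begin{theorem}\label{thm:VH}
Suppose that $f_0$ is as in Theorem \ref{thm:K} and
\begin{equation}\label{eq:dataVH}
\|u_0\|_{H^{N-1}}+\|\la x\ra^Nu_0\|_{L^2}\le\eps .
\end{equation}
Then the Vlasov--Hartree system has a unique global solution. There are $h_\infty\in H^1\cap L^\infty$ and $f_\infty\in L^2\cap L^\infty$ such that the actions generated by $m_{\hs,0}=|h_\infty|^2$ and $m_{\ks,0}=\int f_\infty^2\,dz$ satisfy $\Theta_\hs(t),\Theta_\ks(t)\in W^{2,\infty}$, and \eqref{eq:asH} and \eqref{eq:asK} hold.
\end{theorem}

\begin{remark}
These statements contain Theorems 1--3 of \cite{HX}. The assumptions on $u_0$, the actions, and the rates are the same. The kinetic assumption of \cite{HX} puts the weight $\la x\ra^{2N+10}$ on $N$ derivatives of $f_0$ in $L^2$ and on $N-1$ derivatives in $L^\infty$, so it implies \eqref{eq:dataK} up to a constant.
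\end{remark}

\subsection{Method and organization}
We avoid high-order estimates in phase space for large times. At $t=1$ we foliate phase space by the planes $v-x=p$. Each plane evolves into the graph of the gradient of a Hamilton--Jacobi solution and carries an amplitude that depends on the ray variable alone. This amplitude solves the equation of the corrected Hartree profile without its Laplacian, a term that does not contribute to energy estimates. The label $p$ is never differentiated, and it enters only through the size of a drift, which does not contribute either. Hence the wave estimate applies to every stream uniformly, and integration in $p$ bounds the kinetic density and current. Waves and particles are estimated in the same spaces, so the coupled system is handled together with the other two.

Writing a Vlasov solution as a superposition of pressureless fluids is an old idea \cite{Z,G96}; see \cite{BEH} for a recent Sobolev theory. Our treatment of the wave is that of \cite[(2.11)--(2.12) and Lemma 3.3]{GV}. The action--density system and the recursion \eqref{eq:rec} are due to \cite{HX}, and our induction is a condensed version of those in \cite[Proposition 6.1]{GV} and \cite{HX}. The contribution of this paper is to bring the kinetic estimates under the wave estimate by means of streams. No result of these papers is used without proof.

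Section \ref{sec:pre} collects elementary inequalities. Section \ref{sec:amp} derives the amplitude equations in a given potential. Section \ref{sec:global} estimates them and solves the nonlinear problems by iteration. Section \ref{sec:exp} expands the actions and proves the theorems.

\section{Notation and preliminaries}\label{sec:pre}

\subsection{Notation and function spaces}
Implicit constants depend only on $\alpha,\lambda,N$, and $\cO_X(c)$ stands for a term whose norm in $X$ is $\les c$. Norms and unlabelled gradients involve all variables except time. For integers $s\ge1$ we measure densities and actions on $\R^3$ by
\[
\|m\|_{D^s}=\|m\|_{W^{s,1}}+\|m\|_{H^s},\qquad
\|\theta\|_{A^s}=\|\theta\|_{W^{1,\infty}}+\|\nabla^2\theta\|_{H^s}.
\]
For $s\ge2$, Sobolev embedding gives $D^s\subset L^1\cap L^\infty$ and $A^s\subset W^{s,\infty}$.

All energy estimates are made with a prescribed potential, and are justified in the usual way. One mollifies the potential in space, which does not increase its norms, and approximates the data by test functions. The unknowns being estimated then lie in every $H^s$. Characteristics and solutions converge as the smoothing is removed, and the bounds pass to the limit by weak compactness.

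\subsection{Product and convolution estimates}
On $\R^3$, for integers $r\ge2$ and $s\le r$,
\begin{equation}\label{eq:prod}
\|\pr^\mu a\,\pr^\nu b\|_{L^2}\les\|a\|_{H^r}\|b\|_{H^s}\qquad\text{if }|\mu|+|\nu|\le s .
\end{equation}
Indeed, the factors lie in $H^{r-|\mu|}$ and $H^{s-|\nu|}$, and these exponents have sum at least $2$. So either one factor is in $H^2\subset L^\infty$, or both are in $H^1\subset L^4$.

\begin{lemma}\label{lem:prod}
For $s\ge2$,
\begin{gather}
\|ab\|_{D^s}\les\|a\|_{H^s}\|b\|_{H^s},\label{eq:quad}\\
\|\nabla\cdot(m\nabla\theta)\|_{D^{s-1}}\les\|m\|_{D^s}\|\theta\|_{A^s},\qquad
\|\nabla\theta\cdot\nabla\theta'\|_{A^{s-1}}\les\|\theta\|_{A^s}\|\theta'\|_{A^s}.\label{eq:bil}
\end{gather}
\end{lemma}

\begin{proof}
Expand by the Leibniz rule and put any undifferentiated factor $\nabla\theta$ or $\nabla\theta'$ in $L^\infty$. The remaining products are bounded in $L^2$ by \eqref{eq:prod} and in $L^1$ by Cauchy--Schwarz. The $W^{1,\infty}$ part of the last bound follows from $A^s\subset W^{2,\infty}$.
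\end{proof}

\begin{lemma}\label{lem:conv}
For $s\ge1$,
\begin{equation}\label{eq:conv}
\|V*m\|_{W^{1,\infty}}\les\|m\|_{L^1\cap L^3},\quad
\|V*m\|_{W^{2,\infty}}\les\|m\|_{L^1\cap L^\infty},\quad
\|V*m\|_{A^s}\les\|m\|_{D^s}.
\end{equation}
If the densities $\rho,\tilde\rho$ are the images of one positive measure $\omega$ under maps $X,\tilde X$, then
\begin{equation}\label{eq:coupling}
\|V*(\rho-\tilde\rho)\|_{W^{1,\infty}}\les\|X-\tilde X\|_{L^\infty}\|\rho+\tilde\rho\|_{L^1\cap L^\infty}.
\end{equation}
\end{lemma}

\begin{proof}
On the unit ball, $V,\nabla V\in L^{3/2}$ and $\nabla^2V\in L^1$. Outside it, all three are bounded and $\nabla^2V\in L^2$. Young's inequality gives the first two bounds, and also $\|\nabla^2V*m\|_{L^2}\les\|m\|_{L^1\cap L^2}$. Applying this to the derivatives of $m$, and using $D^1\subset L^1\cap L^3$, gives the third.

The proof of \eqref{eq:coupling} is the standard one for such kernels; compare \cite{HJ}. Let $K$ be $V$ or $\nabla V$, and let $\kappa(x)=1+|x|^{-2-\alpha}\in L^1+L^\infty$. Two points $a,b$ can be joined by a path of length $\les|a-b|$ on which $|x|\ge\min(|a|,|b|)$. Hence $|K(a)-K(b)|\les|a-b|(\kappa(a)+\kappa(b))$. Take $a=x-X$ and $b=x-\tilde X$, and integrate against $\omega$.
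\end{proof}

\subsection{The energy inequality}

\begin{lemma}\label{lem:energy}
Let $\hbar\in\{0,1\}$, let $\Gamma$ be a real vector field on $\R^3$, and let $B$ be scalar or matrix valued. If a scalar or vector valued function $a$ solves
\[
\pr_ta=t^{-2}\Big(\Gamma\cdot\nabla a+Ba+\frac{i\hbar}2\Delta a\Big)+S,
\]
then
\[
\frac d{dt}\|a\|_{H^N}\les t^{-2}\big(\|\nabla\Gamma\|_{H^N}+\|B\|_{H^N}\big)\|a\|_{H^N}+\|S\|_{H^N}.
\]
\end{lemma}

\begin{proof}
Apply $\pr^\mu$ with $|\mu|\le N$, pair with $\pr^\mu a$, and take real parts. The Laplacian drops out. After an integration by parts, $\Gamma\cdot\nabla\pr^\mu a$ contributes at most $\|\nabla\cdot\Gamma\|_{L^\infty}\|\pr^\mu a\|_{L^2}^2$. The commutator $[\pr^\mu,\Gamma\cdot\nabla]a$ consists of products $\pr^\nu\nabla\Gamma\,\pr^{\nu'}\nabla a$ with $|\nu|+|\nu'|\le N-1$. These and $\pr^\mu(Ba)$ are bounded by \eqref{eq:prod}.
\end{proof}

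\section{A common amplitude equation}\label{sec:amp}

In this section the potential is prescribed, so \eqref{eq:H} and \eqref{eq:K} are linear. We omit the component label from potentials and actions.

\subsection{Profiles in ray variables}
For $t>0$ set
\[
\varphi(t,y)=t^\alpha\Phi(t,ty),\qquad m_k(t,y)=t^3\rho_k(t,ty).
\]
By homogeneity, $\Phi=V*\rho_k$ is equivalent to $\varphi=V*m_k$. In the volume-preserving coordinates $y=x/t$, $\eta=tv-x$, define
\[
g_\hs(t,y)=t^{3/2}e^{-it|y|^2/2}u(t,ty),\qquad g_\ks(t,y,\eta)=f(t,ty,y+\eta/t).
\]
Then $m_\hs=|g_\hs|^2$, $m_\ks=\int g_\ks^2\,d\eta$, and
\begin{equation}\label{eq:g}
i\pr_tg_\hs+\frac1{2t^2}\Delta g_\hs=t^{-\alpha}\varphi g_\hs,\qquad
\pr_tg_\ks+t^{-2}\eta\cdot\nabla_yg_\ks-t^{-\alpha}\nabla\varphi\cdot\nabla_\eta g_\ks=0 .
\end{equation}

For the rest of the section, $t\ge1$ and $\varphi$ is real and continuous, with
\begin{equation}\label{eq:phi}
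\|\varphi(t)\|_{A^N}\le\delta\le1 .
\end{equation}
Since $A^N\subset W^{4,\infty}$, the derivatives of $\varphi$ in $y$ up to order three are bounded and jointly continuous. The characteristics
\[
\dot Y=t^{-2}\eta,\qquad \dot\eta=-t^{-\alpha}\nabla\varphi(t,Y),\qquad (Y,\eta)(1)=(y_0,p),
\]
define a volume-preserving flow. Its linearization is
\begin{equation}\label{eq:jacobi}
\dot P=t^{-2}Q,\qquad \dot Q=-t^{-\alpha}\nabla^2\varphi(t,Y)P .
\end{equation}
Integrating twice, we get
\[
P(t)=P(1)+\Big(1-\frac1t\Big)Q(1)-\int_1^t\Big(\frac1s-\frac1t\Big)s^{-\alpha}\nabla^2\varphi(s,Y(s))P(s)\,ds .
\]
The kernel is $\cO(\delta s^{-1-\alpha})$, so Gr\"onwall's inequality yields
\begin{equation}\label{eq:P}
\big|P(t)-P(1)-(1-t^{-1})Q(1)\big|\les\delta\big(|P(1)|+|Q(1)|\big).
\end{equation}

\subsection{A family of actions}

\begin{lemma}\label{lem:action}
If $\delta$ is small enough, then for every $p\in\R^3$ the problem
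\begin{equation}\label{eq:HJ}
\pr_t\theta^p=\frac{|\nabla\theta^p|^2}{2t^2}+t^{-\alpha}\varphi,\qquad \theta^p(1,y)=-p\cdot y,
\end{equation}
has a classical solution for all $t\ge1$, and $\eta=-\nabla\theta^p(t,Y)$ on the characteristics with $\eta(1)=p$. Write $\theta=\theta^0$. Uniformly in $p$,
\begin{equation}\label{eq:actionbound}
\|\nabla^2\theta^p(t)\|_{H^N}+\|\theta(t)\|_{A^N}\les\delta t^{1-\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:P}, $|\pr Y/\pr y_0-I|\le1/2$ for small $\delta$. Thus, for fixed $p$ and $t$, the map $y_0\mapsto Y(t)$ is a diffeomorphism of $\R^3$. The method of characteristics therefore solves \eqref{eq:HJ} globally, with
\[
\nabla\theta^p(t,Y)=-\eta,\qquad
\theta^p(t,Y)=-p\cdot y_0+\int_1^t\Big(s^{-\alpha}\varphi(s,Y(s))-\frac{|\eta(s)|^2}{2s^2}\Big)ds .
\]
For $p=0$ we have $|\eta(t)|\les\delta t^{1-\alpha}$, and hence $\|\theta(t)\|_{W^{1,\infty}}\les\delta t^{1-\alpha}$.

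For any $p$, the Hessian $M=\nabla^2\theta^p$ vanishes at $t=1$ and solves
\[
\pr_tM=t^{-2}\big(\nabla\theta^p\cdot\nabla M+M^2\big)+t^{-\alpha}\nabla^2\varphi .
\]
Lemma \ref{lem:energy} gives $\frac d{dt}\|M\|_{H^N}\les t^{-2}\|M\|_{H^N}^2+\delta t^{-\alpha}$. As long as $\|M\|_{H^N}\le t^{1-\alpha}$, Gr\"onwall's inequality implies $\|M\|_{H^N}\les\delta t^{1-\alpha}$. For small $\delta$ this persists for all time, by continuity.
\end{proof}

We fix such a $\delta$ from now on. Along any characteristic, put $\zeta=\eta+\nabla\theta(t,Y)$. Differentiating and using \eqref{eq:HJ} for $\theta$, we find
\begin{equation}\label{eq:zeta}
\dot\zeta=t^{-2}\nabla^2\theta(t,Y)\,\zeta,\qquad \zeta(1)=p .
\end{equation}
In particular $|\zeta(t)|\les|p|$, by \eqref{eq:actionbound}.

\subsection{Amplitudes and the density equation}
Assume that $g_\hs(1)\in H^N$, $g_\ks(1)\in C^1$, and $\la\eta\ra g_\ks(1)\in H^N$. Let
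\[
\cT^p=\nabla\theta^p\cdot\nabla+\tfrac12\Delta\theta^p .
\]
By \eqref{eq:g} and \eqref{eq:HJ}, the corrected wave profile $h_\hs=e^{i\theta}g_\hs$ solves
\begin{equation}\label{eq:h}
\pr_th_\hs=t^{-2}\big(\cT^0h_\hs+\tfrac i2\Delta h_\hs\big),\qquad h_\hs(1)=g_\hs(1).
\end{equation}
We \emph{define} the amplitude of the stream with label $p$ by the same equation without the Laplacian:
\begin{equation}\label{eq:a}
\pr_ta^p=t^{-2}\cT^pa^p,\qquad a^p(1,y)=g_\ks(1,y,p).
\end{equation}
Let $b^p=a^p\,\nabla(\theta-\theta^p)$. The characteristics with $\eta(1)=p$ have velocity $\dot Y=-t^{-2}\nabla\theta^p$, and $\nabla(\theta-\theta^p)=\zeta$ on them. So \eqref{eq:zeta} and \eqref{eq:a} give
\begin{equation}\label{eq:b}
\pr_tb^p=t^{-2}\big(\cT^pb^p+\nabla^2\theta\,b^p\big),\qquad b^p(1,y)=p\,g_\ks(1,y,p).
\end{equation}

\begin{lemma}\label{lem:streams}
We have $m_\hs=|h_\hs|^2$ and $m_\ks=\int(a^p)^2\,dp$. With
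\[
\cJ_\hs=\operatorname{Im}(\overline{h_\hs}\nabla h_\hs),\qquad \cJ_\ks=\int a^pb^p\,dp,
\]
both densities satisfy
\begin{equation}\label{eq:m}
\pr_tm_k=t^{-2}\nabla\cdot(m_k\nabla\theta)-t^{-2}\nabla\cdot\cJ_k .
\end{equation}
\end{lemma}

\begin{proof}
For the wave, multiply \eqref{eq:h} by $2\overline{h_\hs}$ and take real parts. For the streams, \eqref{eq:a} gives
\begin{equation}\label{eq:a2}
\pr_t(a^p)^2=t^{-2}\nabla\cdot\big((a^p)^2\nabla\theta^p\big)=t^{-2}\nabla\cdot\big((a^p)^2\nabla\theta-a^pb^p\big).
\end{equation}
The first equality says that $a^p(t)^2\,dy$ is the image of $g_\ks(1,y_0,p)^2\,dy_0$ under $y_0\mapsto Y(t;y_0,p)$. The phase-space flow preserves volume and transports $g_\ks$. Hence, for every test function $\chi$,
\[
\int\chi\,m_\ks(t)\,dy=\iint\chi(Y(t;y_0,p))\,g_\ks(1,y_0,p)^2\,dy_0\,dp=\iint\chi(y)\,a^p(t,y)^2\,dy\,dp .
\]
This is the formula for $m_\ks$. Now integrate \eqref{eq:a2} in $p$. The integrals converge because $|b^p|\les|p||a^p|$ and $\|a^p\|_{L^2}$ is conserved.
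\end{proof}

\section{Global bounds and convergence of the profiles}\label{sec:global}

Fix one of the three models, with data as in the corresponding theorem. Let $\sigma=1$ for Hartree and $\sigma=N-1$ for Vlasov--Hartree. We call a family $\Phi=(\Phi_k)$ of real continuous functions on $[0,\infty)\times\R^3$ \emph{admissible} if each $\varphi_k$ satisfies \eqref{eq:phi} for $t\ge1$, and
\begin{equation}\label{eq:adm}
\|\Phi_\hs(t)\|_{W^{\sigma,\infty}},\ \ \|\varphi_\hs(t)\|_{W^{N,\infty}},\ \ \|\Phi_\ks(t)\|_{A^{N-1}}\ \le\ \delta\qquad\text{for }0<t\le1 .
\end{equation}
Statements about a component that is absent are to be ignored. In an admissible potential, the linear equations \eqref{eq:H} and \eqref{eq:K} have global solutions $u\in C_tH^1$ and $f\in C^1\cap C_tL^2$, given by Duhamel's formula and by characteristics. We first estimate these solutions and then choose the potential.

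\subsection{Short times}

\begin{lemma}\label{lem:short}
For admissible $\Phi$ and $0<t\le1$,
\begin{gather}
\|u(t)\|_{H^\sigma}+\|g_\hs(t)\|_{H^N}+\|f(t)\|_{H^N}\les\eps,\label{eq:short}\\
\|\la\eta\ra g_\ks(1)\|_{H^N}+\|\la\eta\ra^2\nabla g_\ks(1)\|_{L^2\cap L^\infty}\les\eps .\label{eq:time1}
\end{gather}
\end{lemma}

\begin{proof}
The function $z=e^{-it\Delta/2}u$ solves $i\pr_tz=W(t)z$, where $W=e^{-it\Delta/2}\Phi_\hs e^{it\Delta/2}$ has norm $\les1$ on $H^\sigma$. The Galilean identity
\[
e^{it\Delta/2}\,x\,e^{-it\Delta/2}=x+it\nabla=e^{i|x|^2/(2t)}\,(it\nabla)\,e^{-i|x|^2/(2t)}
\]
gives $\|x^\mu z\|_{L^2}=\|\pr^\mu g_\hs\|_{L^2}$. In terms of $g_\hs$, the operator $W$ is multiplication by $t^{-\alpha}\varphi_\hs$, so its norm on $\la x\ra^{-N}L^2$ is $\les t^{-\alpha}$. Both norms are integrable on $(0,1)$. The Duhamel series therefore converges in both spaces, which proves the wave estimates.

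Let $F=-\nabla\Phi_\ks$, so that $\|F\|_{L^\infty}+\|\nabla F\|_{H^{N-1}}\les1$. The vector field $\mathcal L=v\cdot\nabla_x+F\cdot\nabla_v$ is divergence free. Applying \eqref{eq:prod} in $x$ for each fixed $v$, we obtain
\[
\sum_{|\beta|\le N}\|[\pr^\beta_{x,v},\mathcal L]q\|_{L^2}+\|Fq\|_{H^N}\les\|q\|_{H^N}
\]
for functions $q$ on $\R^6$. Since $(\pr_t+\mathcal L)f=0$ and $(\pr_t+\mathcal L)((x-tv)f)=-tFf$, the energy method gives $\|f\|_{H^N}+\|(x-tv)f\|_{H^N}\les\eps$ on $[0,1]$.

On this interval the flow preserves volume, is uniformly bi-Lipschitz, and changes $x-tv$ by $\cO(1)$. Hence $\|\la x-v\ra^2\nabla f(1)\|_{L^2\cap L^\infty}\les\eps$. Since $g_\ks(1,y,\eta)=f(1,y,y+\eta)$, we obtain \eqref{eq:time1}.
\end{proof}

\subsection{Long times}
Let $\theta_k$ be the action $\theta$ associated with $\varphi_k$. We use $\theta_\hs$ in the definition of $h_\hs$, and $\theta_\ks$ in the definitions of $b^p$ and of the corrected kinetic profile
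\[
h_\ks(t,y,\zeta)=g_\ks\big(t,y,\zeta-\nabla\theta_\ks(t,y)\big).
\]

\begin{proposition}\label{prop:bounds}
For admissible $\Phi$ and $t\ge1$,
\[
\|h_\hs(t)\|_{H^N}\les\eps,\qquad \|m_k(t)\|_{D^N}+\|\cJ_k(t)\|_{D^{N-1}}\les\eps^2 .
\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:energy} to \eqref{eq:h}, \eqref{eq:a}, and \eqref{eq:b}. By \eqref{eq:actionbound}, the growth rate is $\cO(t^{-1-\alpha})$ in each case, uniformly in $p$. Thus the $H^N$ norms of $h_\hs$, $a^p$, and $b^p$ are bounded by a constant times their values at $t=1$. The bounds for the wave follow from \eqref{eq:short} and \eqref{eq:quad}. For the particles, Lemma \ref{lem:streams}, \eqref{eq:quad}, and \eqref{eq:time1} give
\[
\|m_\ks(t)\|_{D^N}+\|\cJ_\ks(t)\|_{D^N}\les\int\la p\ra\,\|g_\ks(1,\cdot,p)\|_{H^N_y}^2\,dp\les\eps^2 .\qedhere
\]
\end{proof}

Convergence of the kinetic profile requires only its first derivatives.

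\begin{proposition}\label{prop:conv}
For admissible $\Phi$ there are $h_{\hs,\infty}\in H^2$ and $h_{\ks,\infty}\in L^2\cap L^\infty$, with norms $\les\eps$, such that for $t\ge1$
\[
\|h_\hs(t)-h_{\hs,\infty}\|_{H^2}+\|h_\ks(t)-h_{\ks,\infty}\|_{L^2\cap L^\infty}\les\eps t^{-\alpha},\qquad
\|\nabla_\zeta h_\ks(t)\|_{L^2\cap L^\infty}\les\eps .
\]
\end{proposition}

\begin{proof}
From \eqref{eq:h},
\[
\|\pr_th_\hs\|_{H^2}\les t^{-2}\big(1+\|\theta_\hs\|_{W^{4,\infty}}\big)\|h_\hs\|_{H^4}\les\eps t^{-1-\alpha},
\]
which proves the claim for the wave.

We drop the label $\ks$. By \eqref{eq:zeta},
\begin{equation}\label{eq:hK}
\pr_th+t^{-2}(\zeta-\nabla\theta)\cdot\nabla_yh+t^{-2}(\nabla^2\theta\,\zeta)\cdot\nabla_\zeta h=0 .
\end{equation}
Follow the characteristic from $(y_0,p)$, and put $G=|\nabla g(1,y_0,p)|$. The gradient of a $C^1$ solution obeys the differentiated transport equation along characteristics. By \eqref{eq:g}, the pair $(P,Q)=(\nabla_\eta g,-\nabla_yg)$ thus solves \eqref{eq:jacobi}, and \eqref{eq:P} gives $|\nabla_\zeta h|=|P|\les G$. By \eqref{eq:hK}, $R=\nabla_yh$ satisfies
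\[
|\dot R|\les t^{-2}\big(|\nabla^2\theta||R|+|\nabla^3\theta||\zeta||P|\big)\les t^{-1-\alpha}\big(|R|+|p|G\big),
\]
so $|R|\les\la p\ra G$. Returning to \eqref{eq:hK}, we get $|\pr_th|\les t^{-1-\alpha}\la p\ra^2G$.

The map $(y_0,p)\mapsto(Y,\zeta)$ preserves volume. So \eqref{eq:time1} yields $\|\nabla_\zeta h\|_{L^2\cap L^\infty}\les\eps$ and $\|\pr_th\|_{L^2\cap L^\infty}\les\eps t^{-1-\alpha}$. Integrate in time, noting that $h(1)\in H^4(\R^6)\subset L^2\cap L^\infty$.
\end{proof}

\subsection{The nonlinear problem}

\begin{proposition}\label{prop:global}
If $\eps_0$ is small enough, each model has a unique global solution, and its potentials are admissible.
\end{proposition}

\begin{proof}
Given an admissible $\Phi$, solve the linear equations and set $(\cS\Phi)_k=V*\rho_{k'}$.

\smallskip\noindent\emph{Invariance.}
The densities are continuous in time with values in $L^1$, and locally bounded in $L^3$, so $\cS\Phi$ is continuous. For $t\ge1$, Proposition \ref{prop:bounds} and \eqref{eq:conv} give $\|V*m_{k'}\|_{A^N}\les\eps^2$. For $t\le1$ we use \eqref{eq:short}, \eqref{eq:quad}, and \eqref{eq:conv}.
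\begin{itemize}
\item If the source is kinetic, then $\|V*\rho_\ks\|_{A^N}\les\int\|f(t,\cdot,v)\|_{H^N_x}^2dv\les\eps^2$. Since $t\le1$, this controls each of the norms in \eqref{eq:adm}.
\item For Hartree, $\|V*\rho_\hs\|_{W^{1,\infty}}\les\|u\|_{H^1}^2\les\eps^2$ and $\|V*m_\hs\|_{W^{N,\infty}}\les\|g_\hs\|_{H^N}^2\les\eps^2$.
\item For the wave source in the coupled system, $\|V*\rho_\hs\|_{A^{N-1}}\les\|u\|_{H^{N-1}}^2\les\eps^2$.
\end{itemize}
Hence $\cS\Phi$ is admissible once $C\eps_0^2\le\delta$.

\smallskip\noindent\emph{Existence.}
Consider two families $\Phi,\tilde\Phi$ such that, on $[0,T]$,
\begin{equation}\label{eq:class}
\Phi_\hs,\tilde\Phi_\hs\in L^\infty_tW^{1,\infty},\qquad
\Phi_\ks,\tilde\Phi_\ks\in L^\infty_tW^{2,\infty},\qquad
\rho_\ks,\tilde\rho_\ks\in L^\infty_t(L^1\cap L^\infty).
\end{equation}
Put $d(t)=\sum_k\|(\Phi_k-\tilde\Phi_k)(t)\|_{W^{1,\infty}}$. Let $X(t),\tilde X(t)$ be the positions at time $t$ of the particles starting from $(x,v)$ at time $0$. Gr\"onwall's inequality gives
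\[
\|u(t)-\tilde u(t)\|_{H^1}+\|X(t)-\tilde X(t)\|_{L^\infty}\le C_T\int_0^td(s)\,ds .
\]
Now use the first bound in \eqref{eq:conv} with $H^1\subset L^2\cap L^6$, and \eqref{eq:coupling} with $\omega=f_0^2\,dx\,dv$. We get
\begin{equation}\label{eq:contract}
\sum_k\|(\cS\Phi-\cS\tilde\Phi)_k(t)\|_{W^{1,\infty}}\le C_T\int_0^td(s)\,ds,\qquad 0\le t\le T .
\end{equation}
For admissible families, \eqref{eq:class} holds with uniform bounds. So successive iterates $\cS^n0$ differ by $\cO((C_TT)^n/n!)$ in $L^\infty([0,T];W^{1,\infty})$, and they converge for every $T$. The limit is admissible by weak compactness, and is fixed by $\cS$ by \eqref{eq:contract}. It gives a global solution.

\smallskip\noindent\emph{Uniqueness.}
By \eqref{eq:contract} and Gr\"onwall's inequality, it suffices to show that every solution satisfies \eqref{eq:class}. For Hartree this follows from \eqref{eq:conv}.

Otherwise, the force is continuous and bounded on $[0,T]\times\R^3$. Thus a characteristic passes through every point, $f$ is constant on it, and $(x-tv,v)$ moves along it by less than some $R=R(T)$. The embedding $H^4\subset L^\infty$ on balls of $\R^6$ gives
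\[
f(t,x,v)^2\le C_T\,(\mathbf 1_{B(0,R)}*E)(x-tv,v),\qquad E=\sum_{|\beta|\le4}|\pr^\beta f_0|^2\in L^1(\R^6).
\]
Integrating in $v$ shows that $\rho_\ks$ is bounded in $L^1\cap L^\infty$, so $V*\rho_\ks$ is bounded in $W^{2,\infty}$. This settles Vlasov--Riesz. In the coupled system, \eqref{eq:H} then propagates the $H^2$ norm of $u$, so $V*|u|^2$ is also bounded in $W^{2,\infty}$.
\end{proof}

\section{Expansion of the actions and modified scattering}\label{sec:exp}

We now consider the solution from Proposition \ref{prop:global}, for which $\varphi_k=V*m_{k'}$. Put $w_k=t^{\alpha-1}\theta_k$. Equations \eqref{eq:m} and \eqref{eq:HJ} become
\begin{equation}\label{eq:system}
\begin{aligned}
\pr_tm_k&=t^{-1-\alpha}\nabla\cdot(m_k\nabla w_k)-t^{-2}\nabla\cdot\cJ_k,\\
\pr_t\theta_k&=t^{-\alpha}V*m_{k'}+\tfrac12t^{-2\alpha}|\nabla w_k|^2,\qquad\theta_k(1)=0 .
\end{aligned}
\end{equation}
By \eqref{eq:actionbound} and Proposition \ref{prop:bounds},
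\begin{equation}\label{eq:apriori}
\|m_k(t)\|_{D^N}+\|w_k(t)\|_{A^N}+\|\cJ_k(t)\|_{D^{N-1}}\les1\qquad(t\ge1).
\end{equation}

\subsection{The recursion}

\begin{proposition}\label{prop:exp}
The densities $m_k(t)$ converge in $D^{N-1}$ to limits $m_{k,0}$. The coefficients $\theta_{k,n}$ that these generate through \eqref{eq:rec} belong to $W^{2,\infty}$. There are real functions $\theta_{k,\infty}\in W^{1,\infty}$ such that
\[
\|\theta_k(t)-\Theta_k(t)-\theta_{k,\infty}\|_{W^{1,\infty}}\les\rr(t)\qquad(t\ge1).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:bil} and \eqref{eq:apriori}, $\pr_tm_k=\cO_{D^{N-2}}(t^{-1-\alpha})$. So $m_k$ converges in $D^{N-2}$, and also in $D^{N-1}$ by interpolation with the $D^N$ bound. By \eqref{eq:bil} and \eqref{eq:conv}, each step of \eqref{eq:rec} costs one derivative:
\[
\|m_{k,n}\|_{D^{N-1-n}}+\|\theta_{k,n}\|_{A^{N-1-n}}\les1\qquad(0\le n\le L).
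\]
Since $N-1-L\ge2$, every $\theta_{k,n}$ lies in $W^{2,\infty}$.

For $0\le n\le L$ let $e_n(t)=t^{-n\alpha}$, except that $e_L(t)=t^{-L\alpha}(1+\log t)$ when $(L+1)\alpha=1$. Note that $e_n\ge t^{-n\alpha}\ge t^{\alpha-1}$. We prove by induction on $n\le L$, for all components at once, that
\begin{equation}\label{eq:ind}
m_k=\sum_{j<n}t^{-j\alpha}m_{k,j}+\cO_{D^s}(e_n),\qquad
w_k=\sum_{j<n}t^{-j\alpha}w_{k,j}+\cO_{A^s}(e_n),
\end{equation}
where $s=N-1-n\ge2$. For $n=0$ this is \eqref{eq:apriori}.

Assume \eqref{eq:ind} for some $n\le L$, and insert it into the two bilinear terms of \eqref{eq:system}. By \eqref{eq:bil}, each of them equals the sum of the products of coefficients with indices $a+b<n$, weighted by $t^{-(a+b)\alpha}$, up to an error $\cO(e_n)$ in $D^{s-1}$ or $A^{s-1}$. Since $t^{-2}\le t^{-1-\alpha}e_n$, the current can be absorbed in the error. The definition of $m_{k,j}$ then gives
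\[
\pr_tm_k=-\sum_{j=1}^nj\alpha\,t^{-1-j\alpha}m_{k,j}+\cO_{D^{s-1}}(t^{-1-\alpha}e_n).
\]
Integration from $t$ to $\infty$ yields
\begin{equation}\label{eq:mstep}
m_k=\sum_{j\le n}t^{-j\alpha}m_{k,j}+\cO_{D^{s-1}}(t^{-\alpha}e_n).
\end{equation}
Use this for $m_{k'}$ in the action equation. By \eqref{eq:conv} and the definition of $\theta_{k,j}$,
\begin{equation}\label{eq:thetastep}
\pr_t\theta_k=\sum_{j\le n}t^{-(j+1)\alpha}\theta_{k,j}+\cO_{A^{s-1}}(t^{-2\alpha}e_n).
\end{equation}

If $n<L$, integrate \eqref{eq:thetastep} from $1$ to $t$ and multiply by $t^{\alpha-1}$. This gives
\[
w_k=\sum_{j\le n}t^{-j\alpha}w_{k,j}+\cO_{A^{s-1}}\big(t^{\alpha-1}(1+\Lambda_{(n+2)\alpha}(t))\big).
\]
Since $(n+2)\alpha\le1$, with equality only in the logarithmic case of $e_{n+1}$, the error is $\cO(e_{n+1})$. Together with \eqref{eq:mstep}, this is \eqref{eq:ind} for $n+1$.

If $n=L$, then \eqref{eq:thetastep} says that $\pr_t(\theta_k-\Theta_k)=\cO_{W^{1,\infty}}(t^{-2\alpha}e_L)$. The integral of this bound from $t$ to $\infty$ is $\les\rr(t)$, which completes the proof.
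\end{proof}

\subsection{Modified scattering}

\begin{proof}[Proof of Theorems \ref{thm:H}, \ref{thm:K}, and \ref{thm:VH}]
Existence and uniqueness are given by Proposition \ref{prop:global}. With the limits from Propositions \ref{prop:conv} and \ref{prop:exp}, define
\[
h_\infty=e^{-i\theta_{\hs,\infty}}h_{\hs,\infty}\in H^1\cap L^\infty,\qquad
f_\infty(y,z)=h_{\ks,\infty}\big(y,\nabla\theta_{\ks,\infty}(y)-z\big)\in L^2\cap L^\infty .
\]
Passing to the limit in $m_\hs=|h_\hs|^2$ and $m_\ks=\int h_\ks^2\,d\zeta$ gives $m_{\hs,0}=|h_\infty|^2$ and $m_{\ks,0}=\int f_\infty^2\,dz$. So the actions of Proposition \ref{prop:exp} are those in the statements. Write $r_k=\theta_k-\Theta_k-\theta_{k,\infty}$ and $y=x/t$.

Since $u=t^{-3/2}e^{i|x|^2/(2t)}e^{-i\theta_\hs(t,y)}h_\hs(t,y)$, the left side of \eqref{eq:asH} is at most
\[
t^{-3/2}\big(\|h_\hs(t)-h_{\hs,\infty}\|_{L^\infty}+\|r_\hs(t)\|_{L^\infty}\|h_{\hs,\infty}\|_{L^\infty}\big)\les\eps\,t^{-3/2}\rr(t).
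\]

With $\zeta=tv-x+\nabla\theta_\ks(t,y)$, the difference in \eqref{eq:asK} equals
\[
h_\ks(t,y,\zeta)-h_{\ks,\infty}\big(y,\zeta-\nabla r_\ks(t,y)\big).
\]
The map $(x,v)\mapsto(y,\zeta)$ preserves volume, and so do translations of $\zeta$ by functions of $y$. For $q\in\{2,\infty\}$, the $L^q$ norm of the difference is therefore at most
\[
\|\nabla r_\ks(t)\|_{L^\infty}\|\nabla_\zeta h_\ks(t)\|_{L^q}+\|h_\ks(t)-h_{\ks,\infty}\|_{L^q}\les\eps\,\rr(t).\qedhere
\]
\end{proof}

\end{document}
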